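\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Net}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\pen}{pen}

\title{An Approximation Scheme for Capacitated Clustering\\in Low Dimension with $(1+\eps)k$ Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In capacitated $(k,z)$-clustering, $k$ centers of limited capacity must serve a set of clients, and the cost is the sum of the $z$-th powers of the service distances. Cheng, Mo and Ding recently showed that in bounded doubling dimension, $(1+\eps)k$ centers allow ratio $3-2\eps$ for $k$-median and $9-8\eps$ for $k$-means with uniform soft capacities. They asked whether there is an approximation scheme.

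We give one. For all fixed $z\ge1$ and $\eps,\delta>0$, a deterministic polynomial-time algorithm opens at most $(1+\eps)k$ centers, exceeds no capacity, and pays at most $1+\delta$ times the optimum for $k$ centers. The capacities may be non-uniform and hard. For every $z>1$, we also show that the extra centers are necessary. Already for uniform capacities in $\R^3$, it is NP-hard to beat the ratio $1+1/e$ with $k$ centers, or the ratio $1+1/e^2$ with $k+k^{1-\tau}$ centers for any fixed $\tau>0$.

The algorithm is a local search that is rewarded, logarithmically, for serving dummy clients at a few separator nodes. These reserves let us cut long chains of reassignments into parts that swaps of constant size can carry out independently.
\end{abstract}

\section{Introduction}\label{sec:intro}

A warehouse, a server or a school can take only so much demand, and a clustering that ignores this limit may be useless. In \emph{capacitated $(k,z)$-clustering}, we have a multiset $P$ of $n$ clients and a set $F$ of locations in a metric space, and location $y$ has capacity $U_y$. We open at most $k$ centers and assign the clients to them within the capacities, minimizing the sum of the $z$-th powers of the distances. For $z=1$ this is $k$-median, and for $z=2$ it is $k$-means. \emph{Hard} capacities allow one center per location and \emph{soft} capacities any number; the capacities are \emph{uniform} if they are all equal.

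We study instances of \emph{low dimension}: $P$ or $F$ has doubling dimension at most a constant $D$. This covers Euclidean space of every fixed dimension. Uncapacitated clustering has polynomial-time approximation schemes in doubling metrics~\cite{FRS19,CFS21}. Capacities are harder to handle because closing one center can displace a client at a second center, which displaces a client at a third, and so on across the instance. For uniform capacitated $k$-median, Cohen-Addad~\cite{CA20} gave a polynomial-time scheme in the plane and a quasi-polynomial-time scheme in doubling metrics.

A standard relaxation keeps the capacities and allows $(1+\eps)k$ centers. In general metrics, this gives $k$-median ratios polynomial in $1/\eps$ for non-uniform capacities~\cite{Li16,DL26}. In low dimension, Cheng, Mo and Ding~\cite{CMD26} obtained ratios bounded independently of $\eps$. Their main theorem gives $3^z-(3^z-1)\eps$ for uniform soft capacities, with a smaller constant in place of $3^z$ in Euclidean space when $z>1$. Their first open question asks for a polynomial-time approximation scheme in $\R^d$ for fixed $d\ge3$, with $k$ or at least with $(1+\eps)k$ centers.

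\subsection{Our Results}

Let $\OPT$ be the optimal cost with at most $k$ centers. An algorithm has \emph{ratio} $\alpha$ if it respects all capacities and pays at most $\alpha\cdot\OPT$.

\paragraph{An approximation scheme.}
With $(1+\eps)k$ centers, every ratio above $1$ is achievable in all the low-dimensional settings of~\cite{CMD26}.

\begin{theorem}[Approximation scheme]\label{thm:main}
Fix $D$, $z\ge1$ and $\eps,\delta>0$. There is a deterministic polynomial-time algorithm with ratio $1+\delta$ that opens at most $(1+\eps)k$ centers, for non-uniform soft or hard capacities, whenever $P$ or $F$ has doubling dimension at most $D$. The same holds for uniform capacities and centers anywhere in $\R^d$, if $P$ has doubling dimension at most $D$.
\end{theorem}

Trying every $k$ turns this into a true approximation scheme for capacitated facility location with uniform opening costs in low dimension.

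\paragraph{The extra centers are necessary.}
One would like to remove the extra centers from Theorem~\ref{thm:main}. For $k$-means, and for every other $z>1$, this is impossible unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}[Hardness]\label{thm:hardness}
Fix $z>1$ and $\delta,\tau>0$. For uniform capacities in $\R^3$, it is NP-hard to achieve
\begin{enumerate}[label=(\alph*)]
\item ratio $1+1/e-\delta$ with $k$ centers;
\item ratio $1+1/e^2-\delta$ with $k+k^{1-\tau}$ centers.
\end{enumerate}
This holds for centers anywhere in $\R^3$, and for finite $F$ with soft or hard capacities.
\end{theorem}

The one case of the open question that we do not settle is $k$-median with exactly $k$ centers.

Theorem~\ref{thm:hardness} conflicts with a claim in the literature. Theorem~1.2 in the arXiv version of~\cite{CA20}, which is quoted in~\cite{CMD26}, states a quasi-polynomial-time scheme with $k$ centers for every exponent. For $z>1$, such a scheme would put NP in quasi-polynomial time. The argument there freezes the entire clusters of badly cut centers, which would sever the wires that we build in Section~\ref{sec:hardness}. We do not use that result, and our reduction has no bearing on its case $z=1$.

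\paragraph{Running time.}
The running time is polynomial in $n$, $|F|$ and the logarithm of the aspect ratio. The degree depends only on $D,z,\eps,\delta$, but it is much larger than in~\cite{CMD26}, and we do not try to optimize it.

\paragraph{Comparison.}
Table~\ref{tab:comparison} lists the previous ratios. For $k$-means with non-uniform hard capacities, even a ratio bounded independently of $\eps$ was left open in~\cite{CMD26}.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Source & Capacities & $k$-median & $k$-means\\
\midrule
\cite{Li16}, any metric & non-uniform, soft & $O(\eps^{-2}\log\frac1\eps)$ & ---\\
\cite{DL26}, any metric & non-uniform, hard & $O(\eps^{-5})$ & ---\\
\cite{CMD26} & uniform, soft & $3-2\eps$ & $9-8\eps$ \ ($5-4\eps$ in $\R^d$)\\
\cite{CMD26} & uniform, hard & $1+2e^{-\eps}$ & at most $(1+2\sqrt{9-8\eps})^2$\\
\cite{CMD26} & non-uniform, soft & $1+2e^{-\eps}$ & $1+8e^{-\eps}$\\
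\cite{CMD26} & non-uniform, hard & $1+2e^{-\eps}$ & ---\\
\midrule
Theorem~\ref{thm:main} & all of the above & $1+\delta$ & $1+\delta$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time ratios with $(1+\eps)k$ centers, in low dimension unless noted. The ratios of~\cite{CMD26} hold up to an additive $\delta$.}
\label{tab:comparison}
\end{table}

\subsection{Organization}
Section~\ref{sec:prelim} collects the facts that we cite. Section~\ref{sec:overview} explains the approach and states the locality theorem, which is proved in Section~\ref{sec:locality}. Section~\ref{sec:scheme} derives Theorem~\ref{thm:main} from it. Section~\ref{sec:hardness} proves Theorem~\ref{thm:hardness} and can be read on its own. Sections~\ref{sec:related} and~\ref{sec:open} discuss related work and open questions.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Cost]
Let $F$ be finite; distinct locations may lie at the same point. For $S\subseteq F$, let $\cost(S)$ be the minimum of $\sum_{p\in P}\dist(p,\sigma(p))^z$ over all maps $\sigma\colon P\to S$ that send at most $U_y$ clients to each $y\in S$. It is $\infty$ if there is no such map. We put $\OPT=\min_{|S|\le k}\cost(S)$ and assume that it is finite.
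\end{definition}

This describes hard capacities. Soft capacities are the special case in which every location comes in $k$ copies, so we treat only hard ones. When centers may be placed anywhere in $\R^d$, they may coincide. We assume without loss of generality that $k\le n$, that $U_y\le n$ for all $y$, and that $D\ge2$ is an integer. As in~\cite{CMD26}, arithmetic operations and evaluations of distances and their powers take unit time.

Doubling dimension at most $D$ means that $2^D$ balls of half the radius cover any ball. Iterating this gives the following bound.

\begin{fact}[Packing~\cite{GKL03}]\label{fact:packing}
In doubling dimension $D$, a ball of radius $a\ge s$ contains at most $2^{O(D)}(a/s)^D$ points with pairwise distances at least $s$.
\end{fact}

We use three results of~\cite{CMD26}. The first is their Corollary~6.4, started from a constant-factor uncapacitated solution~\cite{GT08}.

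\begin{fact}[A first solution]\label{fact:start}
For fixed $z$, there is a constant $C_z$ such that, in every metric, a set $W_0\subseteq F$ with $|W_0|\le C_zk$ and $\cost(W_0)\le2\,\OPT$ can be computed in deterministic polynomial time.
\end{fact}

\begin{fact}[{Compression~\cite[Lemma~5.1]{CMD26}}]\label{fact:compress}
Let $X_1,X_2$ be finite sets in a metric space, where $X_1$ has doubling dimension at most $D$, and let $\eps'>0$. In polynomial time one can compute a map $\phi\colon X_2\to X_2$ such that $\dist(x,y)$ and $\dist(x,\phi(y))$ differ by a factor of at most $1+\eps'$ for all $x\in X_1$ and $y\in X_2$, and the doubling dimension of $X_1\cup\phi(X_2)$ is bounded in terms of $D$ and $\eps'$.
\end{fact}

\begin{fact}[{Candidate centers~\cite[Lemma~5.5]{CMD26}}]\label{fact:candidates}
Fix $z$ and $\eps'>0$. Given $P\subset\R^d$, one can compute in polynomial time a set $\Gamma\subset\R^d$ such that for every nonempty $Q\subseteq P$, some $y\in\Gamma$ minimizes $\sum_{p\in Q}\|p-y\|^z$ over $\R^d$ up to a factor of $1+\eps'$.
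\end{fact}

\section{Overview of Our Approach}\label{sec:overview}

In this section and the next, $P\cup F$ has doubling dimension at most $D$, and $\eps\le1/3$.

\subsection{A Price for Centers}

We replace the bound on the number of centers by a charge. For a \emph{price} $\lambda>0$, let $\psi$ be the convex function that vanishes for $s\le k$ and has derivative $\psi'(s)=\lambda\min\{1,(s-k)/(\eps k)\}$ for $s\ge k$. Then
\begin{equation}\label{eq:psi}
\lambda\bigl(s-(1+\eps)k\bigr)\le\psi(s)\le\lambda\max\{0,s-k\}.
\end{equation}
Put $\Psi(S)=\cost(S)+\psi(|S|)$. If $\lambda$ is about $\OPT/(\eps k)$, it suffices to find a set $S$ with $\Psi(S)\le\OPT+O(\eps^2\lambda k)$. We may therefore waste a small constant fraction of $k$ centers in the analysis.

\subsection{Reserves at Hubs}

We model the assignment as a flow in a network with small separators. The difference between the flows of a current solution $S$ and a reference solution $R$ decomposes into chains of reassignments, which we call \emph{strands}. A swap can close a center of $S$ only if it also opens the centers of $R$ at which the strands of this center end. If all strands were short, the separators would split the difference into swaps of constant size. Long strands prevent this.

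A long strand must pass through a separator node. We call these nodes \emph{hubs}, and we let the solution serve an amount $\xi_b$ of dummy demand at each hub $b$, for a reward of $\kappa_b\ln\xi_b$. A long strand can then be cut at a hub. The swap that closes its first center uses up some of the reserve at the hub, and the swap that opens its last center adds to it. To first order, the two changes of the reward cancel.

The logarithm makes this work at every scale of capacities. At the marginal price $\kappa_b/\xi_b$, the whole reserve is worth exactly $\kappa_b$, so few hubs distort the comparison with $R$ only a little. On the other hand, $\kappa_b$ is a large multiple of $\lambda$. At a local optimum, no single new center can then enlarge a reserve cheaply by a noticeable factor, and this keeps the second-order terms small.

\subsection{The Locality Theorem}

The hubs are computed from a known solution $W$, the \emph{anchor}, and they separate only the centers of $W$. To keep the search near the anchor, we add a small charge for leaving it:
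\[
\pen(S)=\psi(|S|)+\eps^2\lambda\,|S\setminus W| .
\]

\begin{theorem}[Locality theorem]\label{thm:locality}
Fix $D$, $z$, $\eps\in(0,1/3]$, $C_0\ge1$ and $\theta\in(0,1]$. There are a constant $k_0$ and a deterministic polynomial-time algorithm with the following guarantee. It receives an instance with $k\ge k_0$ in which $P\cup F$ has doubling dimension at most $D$, a price $\lambda>0$, and an anchor $W\subseteq F$ with $\Psi(W)\le C_0\lambda k$. It returns $S\subseteq F$ such that
\[
\cost(S)+\pen(S)\le\cost(R)+\pen(R)+\theta\lambda k
\]
for every $R\subseteq F$ with $S\setminus R\subseteq W$ or $R\setminus S\subseteq W$.
\end{theorem}

If $S$ has many centers outside $W$, comparing it with $R=W$ shows that it is a much better anchor. Otherwise, we add these few centers to an optimal solution and use the result as $R$, which shows that $S$ is nearly optimal. A constant number of rounds therefore suffices.

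\section{Proof of the Locality Theorem}\label{sec:locality}

Let $\eta\le1/10$ be the reciprocal of an integer. Section~\ref{sec:together} chooses it in terms of $C_0$ and $\theta$. By~\eqref{eq:psi}, $|W|\le(C_0+2)k$.

\subsection{The Network}

Our network adapts the one in~\cite{CMD26}, in which flow climbs a hierarchy, pays for one crossing arc and descends. We build it on nets~\cite{HM06} and drop the detail that is small compared with the distance to $W$.

Choose $\Lambda\ge4$, depending on $z$ and $\eta$, so that
\begin{equation}\label{eq:Lambda}
\bigl(a+32(a+a')/\Lambda\bigr)^z\le a^z+\eta\bigl(a^z+(a')^z\bigr)\qquad\text{for all }a,a'\ge0 .
\end{equation}
Let $X$ be the set of points of $P\cup F$, scaled to have minimum distance $1$. Put $N_0=X$. For $h\ge1$, let $N_h$ be a maximal subset of $N_{h-1}$ with pairwise distances at least $2^h$, and give each point of $N_{h-1}$ a parent in $N_h$ at distance less than $2^h$. We stop at the first level $H$ for which $2^H$ exceeds the diameter. The ancestor $x_h\in N_h$ of a point $x$ satisfies $\dist(x,x_h)\le2(2^h-1)$.

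The undirected graph $G$ has a vertex $(x,h)$ for every $x\in N_h$ with $\dist(x,W)\le\Lambda2^h$. The parent of a vertex is again a vertex, and the two are joined by an edge. Two vertices of level $h$ are joined if their distance is at most $2\Lambda2^h$. Thus every edge at a vertex of level $h$ has length at most $2\Lambda2^h$. Each client and each location is \emph{attached} to its lowest ancestor in $G$.

The network $\Net$ has two nodes $v^\uparrow,v^\downarrow$ for each vertex $v$ of $G$, and a \emph{sink} for each location. Its arcs have unlimited capacity, and they are:
\begin{itemize}
\item $v^\uparrow\to u^\uparrow$ and $u^\downarrow\to v^\downarrow$, of cost $0$, where $u$ is the parent of $v$;
\item $(x,h)^\uparrow\to(y,h)^\downarrow$, of cost $(\dist(x,y)+4(2^h-1))^z$, if $\dist(x,y)\le2\Lambda2^h$, including $x=y$;
\item $v^\downarrow\to y$, of cost $0$, for each location $y$ attached to $v$.
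\end{itemize}
A client attached to $v$ supplies one unit of flow at $v^\uparrow$. We write $c(f)$ for the cost of a flow $f$. For $R\subseteq F$, let $c(R)$ be the minimum cost of a flow from the clients to the sinks in $R$ that respects their capacities.

\begin{lemma}[Network costs]\label{lem:network}
Every $R\subseteq F$ satisfies $\cost(R)\le c(R)\le\cost(R)+\eta(\cost(R)+\cost(W))$.
\end{lemma}
\begin{proof}
A path from a client $p$ to a sink $y$ crosses from $p_h$ to $y_h$ at some level $h$. Since $\dist(p,y)\le\dist(p_h,y_h)+4(2^h-1)$, it costs at least $\dist(p,y)^z$. Some optimal flow is integral, so the first inequality follows.

For the second, let $p$ be served by $y$. Put $\ell=\dist(p,y)+\dist(p,W)$, and take the least $h\ge0$ with $\ell\le\Lambda2^{h-1}$; then $h\le H$. Both $p_h$ and $y_h$ are within $\ell+2^{h+1}\le\Lambda2^h$ of $W$, and they are within $\ell+2^{h+2}\le2\Lambda2^h$ of each other. So the crossing arc between them exists. Its cost is at most
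\[
\bigl(\dist(p,y)+8(2^h-1)\bigr)^z\le\bigl(\dist(p,y)+32\ell/\Lambda\bigr)^z ,
\]
because $h=0$ or $2^h<4\ell/\Lambda$. Apply~\eqref{eq:Lambda} and sum over the clients.
\end{proof}

\subsection{Separators}

The graph $G$ may be far larger than $W$, but it has separators that are small compared with $|W|$. The proof combines ball separators~\cite{MTTV97} with Frederickson's recursion~\cite{Fre87}.

\begin{lemma}[Division]\label{lem:division}
There are positive integers $r_0$ and $C_1$, depending only on $D$ and $\Lambda$, with the following property. Let $r\ge r_0$, and let $T$ be a set of vertices of $G$ that contains $(y,0)$ for all $y\in W$. In polynomial time one can compute a set $Y$ of at most $C_1r^{-1/D}|T|$ vertices and a cover of the vertices of $G$ by \emph{pieces} such that
\begin{enumerate}[label=(\alph*)]
\item every edge has both ends in a common piece, and every vertex outside $Y$ lies in only one piece;
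\item every piece contains at most $r$ vertices of $T\cup Y$, and these numbers add up to at most $2|T|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Constants in this proof depend on $D$ and $\Lambda$. Start with a single piece and $Y=\emptyset$, and call the vertices of $T\cup Y$ \emph{marked}. As long as some piece $V$ has $t>r$ marked vertices, we split it while maintaining~(a).

\emph{Few vertices per level.}
Let $(x,h)\in V$, and let $y\in W$ be within $\Lambda2^h$ of $x$. The walk $(x,h),(y_h,h),(y_{h-1},h-1),\dots,(y,0)$ lies in $G$, stays within $2\Lambda2^h$ of $x$, and ends at a marked vertex. By~(a), its first marked vertex is in $V$. Hence $t$ balls of radius $2\Lambda2^h$ contain all vertices of $V$ of level $h$. By Fact~\ref{fact:packing}, there are $O(t)$ such vertices.

\emph{A balanced box.}
Put $Q(x,a)=\{(y,h):\dist(x,y)\le a,\ 2^h\le a\}$ and $\alpha=4^{-D-1}$. Let $a\ge1$ be the least power of two for which some $Q(x,a)$ contains at least $\alpha t$ marked vertices of $V$, and fix this $x$. Apart from $O(1)$ vertices with $2^h\in\{a,2a\}$, the set $Q(x,2a)$ is covered by $4^D$ sets $Q(x',a/2)$. So it contains at most $t/4+O(1)\le t/2$ marked vertices of $V$, if $r_0$ is large. For $a'\in[a,2a]$, the set
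\[
Q=\{(y,h):\dist(x,y)\le a',\ 2^h\le a\}
\]
therefore contains between $\alpha t$ and $t/2$ of them.

\emph{A small boundary.}
Let $Y'$ be the set of vertices of $V\cap Q$ with a neighbor in $V\setminus Q$. A vertex $(y,h)\in Y'$ has $2^h=a$ or $a'-2\Lambda2^h<\dist(x,y)\le a'$. For a uniformly random $a'$, a given vertex of level $h$ is thus in $Y'$ with probability at most $2\Lambda2^h/a$. Counting the candidates of each level by the first step and by Fact~\ref{fact:packing} gives
\[
\mathbb E|Y'|\le\sum_{h:\,2^h\le a}\frac{2\Lambda2^h}{a}\cdot O\bigl(\min\{t,(a/2^h)^D\}\bigr)=O(t^\omega),\qquad\omega=1-1/D .
\]
We try all distinct sets $Q$ and take one with $|Y'|=O(t^\omega)$. We add $Y'$ to $Y$ and replace $V$ by $V\cap Q$ and $(V\setminus Q)\cup Y'$. This preserves~(a).

\emph{Summing up.}
The new pieces have $t_1$ and $t_2$ marked vertices, where $\alpha t\le t_i\le(1-\alpha)t+|Y'|<t$ and $t_1+t_2\le t+2|Y'|$. Moreover $t_1^\omega+t_2^\omega\ge(\alpha^\omega+(1-\alpha)^\omega)t^\omega$. So the split increases $\sum t^\omega$, taken over all pieces, by at least a positive constant times $|Y'|$. Let $\Sigma$ be the total size of all sets $Y'$. If there was a split, every final piece has $t\ge\alpha r$, and summing over the final pieces gives
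\[
\Sigma=O\Bigl(\sum t^\omega\Bigr)=O\Bigl(r^{-1/D}\sum t\Bigr)=O\bigl(r^{-1/D}(|T|+2\Sigma)\bigr).
\]
For large $r_0$, this yields $\Sigma\le C_1r^{-1/D}|T|\le|T|/2$, and the lemma follows.
\end{proof}

Components of subgraphs of $\Net$ are always taken without regard to the directions of arcs.

\begin{lemma}[Hubs]\label{lem:hubs}
Let $J=\lceil51r_0/\eta\rceil+1$. There are integer constants $r_0\le r_1\le\dots\le r_J$ for which one can compute, in polynomial time, sets $Z_1\supseteq\dots\supseteq Z_J$ of non-sink nodes and weights $\kappa_b=\Theta(\lambda)$ for $b\in Z_1$ such that
\begin{enumerate}[label=(\alph*)]
\item every component of $\Net-Z_j$ contains at most $r_j$ sinks of $W$;
\item $\kappa_b\ge3r_{j-1}\lambda/\eta^5$ for all $b\in Z_j$;
\item $\sum_{b\in Z_1}\kappa_b\le\eta^2\lambda|W|$, and hence $|Z_1|\le\eta^2|W|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:division} to $T=\{(y,0):y\in W\}$ with a parameter $r$. Add to $Y$ the vertices to which more than $r$ locations of $W$ are attached, and let $Z'$ consist of both nodes of each vertex of $Y$. Then $|Z'|\le2(C_1r^{-1/D}+1/r)|W|$. A component of $\Net-Z'$ is a single sink or lies over a single piece, so it contains at most $r^2$ sinks of $W$.

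For $j=1,\dots,J$, put $\kappa^{(j)}=3r_{j-1}\lambda/\eta^5$. Choose a constant $r\ge r_{j-1}$ so large that the resulting set $Z'_j$ satisfies $\kappa^{(j)}|Z'_j|\le\eta^2\lambda|W|/J$, and put $r_j=r^2$. Finally, let $Z_j=\bigcup_{i\ge j}Z'_i$, and let $\kappa_b=\kappa^{(j)}$ for the largest $j$ with $b\in Z'_j$.
\end{proof}

The nodes of $Z_1$ are the \emph{hubs}.

\subsection{The Local Search}

To make dummy demand always routable, we give every hub an arc of cost $\Omega=(C_0+2)\lambda k$ to a private \emph{overflow sink} of unlimited capacity. For $S\subseteq F$ and real \emph{reserves} $\xi_b>0$, an \emph{$(S,\xi)$-flow} routes one unit from every client and $\xi_b$ units from every hub $b$ to the overflow sinks and the sinks in $S$, within their capacities. It may be fractional. Define
\[
\Phi(S)=\pen(S)+\min\Bigl\{c(f)-\sum_{b\in Z_1}\kappa_b\ln\xi_b\ :\ f\text{ is an $(S,\xi)$-flow}\Bigr\},
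\]
with $\Phi(S)=\infty$ if there is no such flow. Put $\rho=3r_J/\eta$ and $k_0=\lceil2\rho/(\eps\eta)\rceil$. We call $S$ \emph{locally optimal} if $\Phi(S)$ is finite and $\Phi(S')\ge\Phi(S)-\eta\lambda$ for all $S'\subseteq F$ with $|S\mathbin\triangle S'|\le\rho$.

\begin{lemma}\label{lem:time}
A locally optimal set can be found in polynomial time.
\end{lemma}
\begin{proof}
The overflow arc of $b$ is always available, so an optimal reserve satisfies $\xi_b\ge\kappa_b/\Omega=\Theta(1/k)$. If $\xi_b>n|F|$, some of it overflows at a cost of at least $\Omega$ per unit, which is optimal only if $\xi_b\le\kappa_b/\Omega$. Thus the minimum is attained, and all optimal reserves lie in a range of polynomial ratio. On this range, interpolate the logarithm linearly on a geometric grid with polynomially many points, and round the coefficients. This gives a linear program that estimates $\Phi(S)$ up to $\eta\lambda/8$.

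Start from $W$. As long as some change of at most $\rho$ locations lowers the estimate by at least $\eta\lambda/2$, make it. The final set is locally optimal, and each step lowers $\Phi$ by at least $\eta\lambda/4$. By the bounds on the reserves and Lemma~\ref{lem:hubs}(c), $\Phi$ is always at least $-O(\lambda k\log(n|F|))$. Sending $\kappa_b/\Omega$ units along each overflow arc shows that $\Phi(W)\le O(\lambda k\log(n|F|))$. So there are $O(k\log(n|F|))$ steps.
\end{proof}

\subsection{Strands}

Fix a locally optimal set $S$ and a pair $(f,\xi)$ that attains $\Phi(S)$. Fix also $R\subseteq F$ with finite cost and a flow $f^*$ that attains $c(R)$; it has no reserves and no overflow. Put
\[
m=|S|+|R|+|W|,\qquad E=c(R)+\lambda m .
\]
A \emph{strand} is a walk that traverses arcs forward where $f^*>f$ and backward where $f^*<f$. Its cost $c(\gamma)$ counts forward arcs positively and backward arcs negatively.

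\begin{lemma}[Bundles]\label{lem:bundles}
The difference $f^*-f$ is a sum of finitely many strands $\gamma$ with weights $w_\gamma>0$ such that:
\begin{enumerate}[label=(\alph*)]
\item Each strand is a closed walk, or it starts at a sink whose load is smaller in $f^*$ than in $f$ and ends at a hub or at a sink whose load is larger in $f^*$. The strands that end at hub $b$ have total weight $\xi_b$.
\item The strands of the second kind form at most $51r_0m$ \emph{bundles}. All strands of a bundle start at the same sink and visit the same hubs.
\end{enumerate}
\end{lemma}
\begin{proof}
An ordinary decomposition of $f^*-f$ into paths and cycles satisfies~(a). We rearrange it to obtain~(b).

Let $T$ consist of the vertices $(y,0)$ for $y\in W$, the vertices of the hubs, and the vertices to which $S\cup R$ is attached. Then $|T|\le2m$. Apply Lemma~\ref{lem:division} with $r=r_0$. Mark both nodes of each vertex of $T\cup Y$, the sinks of $S\cup R$, and the overflow sinks. Set aside the cycles that have no marked node, and cut the other paths and cycles at all marked nodes into \emph{links}.

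At most $m$ distinct links contain a sink, since such a link is a single arc. By Lemma~\ref{lem:division}(a), the two ends of any other link lie over a common piece. By Lemma~\ref{lem:division}(b), there are at most $4r_0\cdot2|T|\le16r_0m$ ordered pairs of such ends. Merging the links with the same ordered pair of ends therefore gives a flow in an auxiliary digraph with at most $17r_0m$ arcs and $34r_0m$ non-isolated nodes. This flow decomposes into cycles and at most $51r_0m$ paths.

In each of these paths and cycles, replace every arc by the links merged into it, in proportion to their weights. The strands obtained from one path form a bundle, because links have no hubs in their interior.
\end{proof}

Give hub $b$ the price $\pi(b)=\kappa_b/\xi_b$, and give all sinks the price $0$. The \emph{reduced cost} of a strand, or of a part of a strand, from $u$ to $v$ is
\[
\bar c(\gamma)=c(\gamma)-\pi(u)+\pi(v);
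\]
for a closed walk, it is $c(\gamma)$. Lemma~\ref{lem:bundles}(a) gives
\begin{equation}\label{eq:total}
\sum_\gamma w_\gamma\,\bar c(\gamma)=c(R)-c(f)+\sum_b\kappa_b .
\end{equation}

We will modify $f$ by \emph{pushing} flow along some strands, or along disjoint parts of them that begin and end at hubs or sinks, with at most their weights. On every arc, the new flow then lies between $f$ and $f^*$. So it is nonnegative and respects the capacities. The reserve $\xi_b$ changes by $\Delta_b$, the pushed weight that starts at $b$ minus the pushed weight that ends there. If all reserves stay positive, $c(f)-\sum_b\kappa_b\ln\xi_b$ changes by
\begin{equation}\label{eq:push}
\sum_{\gamma\text{ pushed}}w_\gamma\,\bar c(\gamma)+\sum_b\kappa_b\,\chi(\Delta_b/\xi_b),\qquad\text{where }\chi(t)=t-\ln(1+t).
\end{equation}
The function $\chi$ is convex, $\chi(0)=0$, and $\chi(t)\le t^2$ for $|t|\le1/2$.

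Call the centers of $R\setminus S$ \emph{new}. If a strand does not end at a new center, we can push a small amount along it without opening anything. The optimality of $(f,\xi)$ therefore gives:
\begin{quote}
$(*)$\quad If a strand is a closed walk or does not end at a new center, then it has nonnegative reduced cost, and so does each of its final parts that starts at a hub.
\end{quote}

\subsection{The Reserve Lemma}

The next lemma is the core of the analysis. In its statement and proof, $O(\cdot)$ hides only absolute constants.

\begin{lemma}[Reserve lemma]\label{lem:reserve}
If $k\ge k_0$, and $S\setminus R\subseteq W$ or $R\setminus S\subseteq W$, then
\[
c(f)+\pen(S)\le c(R)+\pen(R)+O(\eta E).
\]
\end{lemma}
\begin{proof}
We construct swaps that together turn $S$ into nearly $R$, and we add up their local optimality conditions.

\emph{Choosing a scale.}
Each bundle meets $Z_{j-1}$ but not $Z_j$ for at most one $j\in\{2,\dots,J\}$. Fix a value of $j$ for which at most $51r_0m/(J-1)\le\eta m$ bundles do so, and put $r=r_{j-1}$.

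A strand is \emph{long} if it starts in $S\setminus R$ and meets $Z_j$. Cut a long strand $\gamma$ at its first node $b(\gamma)$ in $Z_j$ into a \emph{head} and a \emph{tail}. The \emph{traffic} of the strand, of its head and of its tail is $w_\gamma\pi(b(\gamma))$.

Suppose that we push heads and tails of total traffic $\Theta\le3r\lambda/\eta^3$, that all these tails end at sinks, and that nothing else we push starts or ends in $Z_j$. For $b\in Z_j$, Lemma~\ref{lem:hubs}(b) gives $|\Delta_b|/\xi_b=\pi(b)|\Delta_b|/\kappa_b\le\Theta/\kappa_b\le\eta^2$. Consequently,
\begin{equation}\label{eq:second}
\sum_{b\in Z_j}\kappa_b\,\chi(\Delta_b/\xi_b)\le\eta^2\sum_{b\in Z_j}\pi(b)|\Delta_b|\le\eta^2\Theta .
\end{equation}

\emph{Bounding the traffic.}
The tail of $\gamma$ is \emph{profitable} if its reduced cost is less than $-\eta\,\pi(b(\gamma))$. By $(*)$, profitable tails end at new centers.

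We claim that the profitable tails that end at one new center $y$ have total traffic at most $4\lambda/\eta$. Otherwise, scale their weights down so that the traffic is exactly $4\lambda/\eta$, open $y$, and push them. The first sum in~\eqref{eq:push} is at most $-4\lambda$, and by~\eqref{eq:second} the second is at most $4\eta\lambda$. The penalty grows by at most $2\lambda$. So $\Phi$ drops by more than $\eta\lambda$, which contradicts local optimality.

A tail that is not profitable and ends at $v$ satisfies $(1-\eta)\pi(b(\gamma))\le c(\text{tail})+\pi(v)$. The forward arcs of all strands have total weighted cost at most $c(f^*)=c(R)$, and the prices of their end nodes have weighted sum $\sum_b\kappa_b$. So these tails have total traffic $O(E)$. Together with the claim, all long strands have total traffic $O(E/\eta)$.

\emph{Centers that stay open.}
We \emph{keep} the following centers of $S\setminus R$.
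\begin{enumerate}[label=(\roman*)]
\item The start of every bundle that meets $Z_{j-1}$ but not $Z_j$. There are at most $\eta m$ such centers.
\item Every center whose long strands have total traffic above $\lambda/\eta^2$. There are $O(\eta E/\lambda)$ such centers.
\item Centers that protect the reserves. For $y\in S\setminus R$, let $d_{yb}$ be the weight of the strands from $y$ that end at hub $b$. Minimize $\sum_yx_y$ over $x\in[0,1]^{S\setminus R}$ subject to $\sum_yd_{yb}x_y\ge\eta\sum_yd_{yb}$ for all hubs $b$. The optimum is at most $\eta|S|$, and an optimal vertex has at most $|Z_1|$ fractional coordinates. We keep its support, which has at most $\eta|S|+|Z_1|$ centers.
\item All centers in components of $\Net-Z_{j-1}$ that contain more than $r/\eta$ new centers. By the hypothesis and Lemma~\ref{lem:hubs}(a), every component has at most $r$ new centers or at most $r$ centers of $S\setminus R$. So this rule keeps at most $\eta|R|$ centers.
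\end{enumerate}
The other centers of $S\setminus R$ are \emph{dropped}. By~(i), a strand from a dropped center is long or avoids $Z_{j-1}$; in the second case we call it \emph{short}. A short strand stays in one component of $\Net-Z_{j-1}$. By~(iii), the short strands that end at a hub $b$ have total weight at most $(1-\eta)\xi_b$.

\emph{The swaps.}
We treat each component of $\Net-Z_{j-1}$ that has a new or a dropped center.
\begin{itemize}
\item If it has more than $r/\eta$ new centers, it has no dropped center. Each new center is opened by a swap of its own.
\item Otherwise, if it has at most $2r/\eta$ dropped centers, one swap closes all of them and opens all new centers of the component.
\item Otherwise, it has at most $r$ new centers. We partition its dropped centers into groups with sizes between $r/\eta$ and $2r/\eta$. For each group, one swap closes the group and opens all new centers of the component.
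\end{itemize}
There are at most $m$ swaps, each of size at most $3r/\eta\le\rho$. Every dropped center is closed once. Every new center is opened at least once, and we assign it to one of the swaps that open it. The third case causes at most $\eta|S|$ repeated openings. So the number $e$ of kept centers plus repeated openings is $O(\eta E/\lambda)$.

\emph{The flow of a swap.}
For a swap $\sigma$ with resulting set $S_\sigma$, we push the following with their full weights:
\begin{itemize}
\item for each center that $\sigma$ closes, its short strands and the heads of its long strands;
\item for each new center $y$ assigned to $\sigma$, the profitable tails that end at $y$ and belong to strands from dropped centers, and the entire strands that end at $y$ and do not start at a dropped center.
\end{itemize}
This removes all load from the centers that $\sigma$ closes. A sink that gains load is in $S\cap R$, is assigned to $\sigma$, or is a new center at the end of a short strand. In the last case, it is in the same component as the start of the strand, so $\sigma$ opens it.

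By~(ii) and the claim, each center of $\sigma$ contributes traffic at most $\lambda/\eta^2$. So~\eqref{eq:second} applies, and the reserves in $Z_j$ stay positive. Any other reserve is changed only by short strands that end there, so it retains at least an $\eta$-fraction of its value. Thus we obtain a feasible flow for $S_\sigma$, and by local optimality,
\begin{equation}\label{eq:swap}
-\eta\lambda\le\sum_{\gamma\text{ pushed by }\sigma}w_\gamma\,\bar c(\gamma)+\sum_b\kappa_b\,\chi(\Delta^\sigma_b/\xi_b)+\pen(S_\sigma)-\pen(S).
\end{equation}
We now sum~\eqref{eq:swap} over the swaps, one term at a time.

\emph{Reduced costs.}
No part of a strand is pushed twice. What is never pushed consists of entire strands, which have nonnegative reduced cost by $(*)$, and of tails that are not profitable. The weighted reduced costs of these tails add up to at least $-\eta$ times their traffic, which is $O(E)$. By~\eqref{eq:total} and Lemma~\ref{lem:hubs}(c), the first terms therefore add up to at most $c(R)-c(f)+O(\eta E)$.

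\emph{Second-order terms.}
By~\eqref{eq:second}, the hubs in $Z_j$ contribute at most $\eta^2\cdot O(E/\eta)$ in total. At any other hub $b$, the numbers $-\Delta_b^\sigma/\xi_b$ are nonnegative and add up to at most $1-\eta$. The function $t\mapsto\chi(-t)$ is increasing and superadditive on $[0,1)$, so $b$ contributes at most $\kappa_b\,\chi(\eta-1)\le\kappa_b\ln(1/\eta)$. By Lemma~\ref{lem:hubs}(c), the second terms add up to $O(\eta E)$.

\emph{Penalties.}
Let $n_\sigma=|S_\sigma|-|S|$. Then $\sum_\sigma n_\sigma=|R|-|S|+e$ and $\sum_\sigma n_\sigma^2\le2\rho m$. The function $\psi$ is convex, and its derivative is at most $\lambda$ and has Lipschitz constant $\lambda/(\eps k)$. Using $k\ge k_0$, we get
\[
\sum_\sigma\bigl(\psi(|S_\sigma|)-\psi(|S|)\bigr)\le\psi'(|S|)\sum_\sigma n_\sigma+\frac{2\rho m\lambda}{\eps k}\le\psi(|R|)-\psi(|S|)+\lambda e+\eta\lambda m .
\]
Similarly, $\sum_\sigma(|S_\sigma\setminus W|-|S\setminus W|)\le|R\setminus W|-|S\setminus W|+e$. So the penalty terms add up to at most $\pen(R)-\pen(S)+O(\eta E)$.

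The left sides of~\eqref{eq:swap} add up to at least $-\eta\lambda m$. Combining the bounds proves the lemma.
\end{proof}

\subsection{Putting the Parts Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:locality}]
Let $\eta$ be a sufficiently small absolute constant times $\theta/C_0$, with $1/\eta$ an integer. The algorithm returns the locally optimal set $S$ of Lemma~\ref{lem:time}.

First apply Lemma~\ref{lem:reserve} to $R=W$. By Lemma~\ref{lem:network} and the bound $\lambda|S|\le\psi(|S|)+2\lambda k$ from~\eqref{eq:psi},
\[
c(f)+\pen(S)\le\Psi(W)+O(\eta)\bigl(C_0\lambda k+\psi(|S|)\bigr).
\]
The left side is at least $\psi(|S|)$, so $\psi(|S|)\le2C_0\lambda k$. Substituting this back gives
\begin{equation}\label{eq:apriori}
c(f)+\pen(S)\le(C_0+1)\lambda k<\Omega .
\end{equation}
Removing the dummy demand from $f$ does not increase its cost. Hence the clients have an integral flow to $S$ and the overflow sinks of cost at most $c(f)<\Omega$. This flow uses no overflow arc, so $\cost(S)\le c(S)\le c(f)$.

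Now let $R$ be as in the theorem. If $\Psi(R)>(C_0+1)\lambda k$, the claim follows from~\eqref{eq:apriori}. Otherwise $E=O(C_0\lambda k)$, and Lemmas~\ref{lem:reserve} and~\ref{lem:network} give
\[
\cost(S)+\pen(S)\le\cost(R)+\pen(R)+O(\eta C_0)\lambda k\le\cost(R)+\pen(R)+\theta\lambda k.\qedhere
\]
\end{proof}

\section{The Approximation Scheme}\label{sec:scheme}

This section proves Theorem~\ref{thm:main}. Since we may decrease $\eps$, it suffices to obtain at most $(1+3\eps)k$ centers and cost at most $(1+6\eps)\OPT$ for every fixed $\eps\le1/3$.

\subsection{Joint Low Dimension}

Suppose first that $P\cup F$ has doubling dimension at most $D$. We use Theorem~\ref{thm:locality} with $C_0=C_z+2$ and $\theta=\eps^4/2$.

\emph{Preparations.}
If $k<k_0$, we try all sets of at most $k$ locations. To test whether $\OPT=0$, we open at each point its locations of largest capacity until the clients at that point fit. Otherwise, after scaling the minimum distance to $1$, we have $1\le\OPT\le n\Delta^z$, where $\Delta$ is the diameter. We try every power of two $B$ between $1$ and $2n\Delta^z$, and we return the cheapest result with at most $(1+3\eps)k$ centers.

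\emph{The algorithm for one value of $B$.}
Put $\lambda=B/(\eps k)$, and let $W$ be the set $W_0$ of Fact~\ref{fact:start}. If $\Psi(W)>C_0\lambda k$, discard $B$. Otherwise, repeat the following.
\begin{enumerate}
\item Compute $S$ by Theorem~\ref{thm:locality} with anchor $W$.
\item If $|S\setminus W|\le\eps^2k$, stop and output $S$. Otherwise, replace $W$ by $S$.
\end{enumerate}

\emph{The number of rounds.}
In a round that does not stop, Theorem~\ref{thm:locality} with $R=W$ gives
\[
\Psi(S)\le\Psi(W)-\eps^2\lambda|S\setminus W|+\theta\lambda k\le\Psi(W)-\eps^4\lambda k/2 .
\]
So the condition $\Psi(W)\le C_0\lambda k$ is preserved, and there are at most $2C_0/\eps^4+1$ rounds.

\emph{The last round.}
Consider a value with $\OPT\le B\le2\,\OPT$. It is not discarded, since $\Psi(W_0)\le2B+C_z\lambda k\le C_0\lambda k$. Let $S^*$ be an optimal solution, and put $R=S^*\cup(S\setminus W)$. Then $S\setminus R\subseteq W$, and
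\[
\cost(R)\le\OPT,\qquad\psi(|R|)\le\eps^2\lambda k,\qquad|R\setminus W|\le|S\setminus W|+k .
\]
Theorem~\ref{thm:locality} now gives
\[
\cost(S)+\psi(|S|)\le\OPT+3\eps^2\lambda k=\OPT+3\eps B .
\]
Hence $\cost(S)\le(1+6\eps)\OPT$. Also $\psi(|S|)\le2B=2\eps\lambda k$, so $|S|\le(1+3\eps)k$ by~\eqref{eq:psi}.

\subsection{One-Sided Low Dimension and Euclidean Space}

If only one of $P$ and $F$ has bounded doubling dimension, we move the elements of the other by Fact~\ref{fact:compress}, as in~\cite{CMD26}. Locations retain their identities and capacities, so the feasible solutions do not change. Their costs change by a factor of at most $(1+\eps')^z$, and the new instance has bounded doubling dimension.

For centers anywhere in $\R^d$, we take the set $\Gamma$ of Fact~\ref{fact:candidates} as the set of locations, with soft capacities. Moving each optimal center to the best candidate for its cluster raises the cost by a factor of at most $1+\eps'$, and the previous paragraph applies. In both cases, a small enough $\eps'$ completes the proof of Theorem~\ref{thm:main}.\qed

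\section{Hardness in Three Dimensions}\label{sec:hardness}

This section proves Theorem~\ref{thm:hardness}. For $z>1$, a row of closely spaced full centers acts as a \emph{wire}: one client's worth of load can be passed along it at almost no cost. In $\R^3$, wires can realize any incidence structure. The same effect of short steps makes the traveling salesman problem with powered distances APX-hard in $\R^3$~\cite{BNSWW10}. We use wires to embed the classical reduction from covering problems to facility location~\cite{GK99}.

\begin{fact}[Feige~\cite{Fei98}]\label{fact:feige}
Fix $\theta>0$ and let $\beta=1-1/e+\theta$. Given sets $A_1,\dots,A_M\subseteq\{1,\dots,N\}$ and an integer $s\le M$, it is NP-hard to distinguish the case that some $s$ sets cover all elements from the case that any $s$ sets cover at most $\beta N$ elements.
\end{fact}

We take $\theta$ small in terms of $\delta$ and $z$. By replicating the elements, we may assume $s\le\theta N$.

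\subsection{The Construction}

The wire of element $i$ is the segment $\{(x,10i,0):0\le x\le10M\}$. The wire of set $A_j$ is the segment $\{(10j,y,10):0\le y\le10N\}$ together with a spur $\{(10j,10i,u):1\le u\le10\}$ for each $i\in A_j$. The wires of $i$ and $A_j$ have distance $1$ if $i\in A_j$. All other pairs of wires have distance at least $10$.

Choose an integer $q$ with $10(M+N+1)q^{1-z}\le\theta$; since $z>1$, it can be polynomially bounded. The \emph{sites} are the points of the wires whose coordinates are multiples of $1/q$, and $\nu$ is their number. We place $U$ clients at every site and one more client at $(0,10i,0)$ for every element $i$. If $F$ is to be finite, it consists of the sites and one \emph{spare} location $(10j,-1/q,10)$ for every set $A_j$.

The instance consists of $t$ copies of this configuration, at distance at least $10$ from each other, with
\[
k=t(\nu+s),\qquad U=\lfloor2tN/\theta^z\rfloor+1 .
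\]
For part~(a), $t=1$. For part~(b), $t=\lceil((\nu+s)/\theta)^{1/\tau}\rceil$, so that $k^{1-\tau}\le\theta ts$. The number of clients is polynomial in both cases.

\subsection{The Analysis}

\begin{lemma}[Completeness]\label{lem:complete}
If some $s$ sets cover all elements, then there is a solution with $k$ distinct centers in $F$ of cost at most $(1+\theta)tN$.
\end{lemma}
\begin{proof}
In each copy, open all sites and the spare locations of the covering sets. For element $i$, choose a covering set $A_j$ that contains it. Follow the sites from $(0,10i,0)$ along the wire of $i$, across the gap of length $1$, and along the wire of $A_j$ to its spare location. For each step of this route, assign one client of the current site to the next center. All other clients are served at their own sites.

This is possible because a site lies on at most $N\le U$ routes. Each site then serves exactly $U$ clients, and each spare location at most $N$. A route has one step of cost $1$ and at most $10(M+N+1)q$ steps of cost $q^{-z}$, so it costs at most $1+\theta$.
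\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
Consider a solution with at most $t\nu+s'$ centers anywhere in $\R^3$ and cost at most $2tN$. There is a collection of at most $s'$ sets, over all copies, such that the cost is at least $(1-\theta)^z(tN+u-2s')$, where $u$ is the number of elements that the collection does not cover.
\end{lemma}
\begin{proof}
\emph{Every wire has its centers.}
A center \emph{belongs} to a wire if it is within distance $\theta$ of it, and it is \emph{stray} if it belongs to no wire. At most $2tN/\theta^z<U$ clients are served by a center that does not belong to their own wire. So a wire with $\nu'$ sites has at least $\nu'$ centers.

Call a wire \emph{open} if it has more centers than sites or is within distance $2$ of a stray center. A point is within distance $2$ of at most one set wire and at most one element wire. Hence at most $s'$ set wires and at most $s'$ element wires are open. The sets with open wires form our collection.

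\emph{Following the surplus.}
Form a directed multigraph on the wires and the stray centers. Each client that is not served on its own wire contributes an arc from its wire to the wire of its center, or to its center if that is stray. A wire that is not open has exactly as many centers as sites. So its out-degree is at least its in-degree, and it is strictly larger for an element wire. We can therefore choose arc-disjoint walks, one from each element wire that is not open, each stopping at the first open wire or stray center that it reaches.

Every arc of these walks costs at least $(1-\theta)^z$, and an arc to a stray center costs at least $2^z$. Suppose that the element of a walk is not covered. Then the walk has at least two arcs, or its only arc leads to a stray center or to a wire at distance at least $10$. In each case it costs at least $2(1-\theta)^z$. Summing over the walks, and discounting the at most $s'$ open element wires, proves the lemma.
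\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Suppose that any $s$ sets cover at most $\beta N$ elements, and consider a solution of cost at most $2tN$.

For part~(a), apply Lemma~\ref{lem:sound} with $s'=s\le\theta N$. Since $u\ge(1-\beta)N$, the cost is at least $(1-\theta)^z(1+1/e-3\theta)N$.

For part~(b), apply it with $s'=(1+\theta)ts$. Suppose that the collection has $s_a$ sets in copy $a$. If $s_a\le s$, they miss at least a $(1-\beta)$-fraction of the elements of this copy. If $s_a>s$, they miss at least a $(1-\beta s_a/s)$-fraction, as one sees by choosing $s$ of them at random. In both cases, they miss at least a $(1-\beta)(1-\beta s_a/s)$-fraction. Summing over the copies gives
\[
u\ge(1-\beta)\bigl(1-\beta(1+\theta)\bigr)tN=\bigl(1/e^2-O(\theta)\bigr)tN .
\]
So the cost is at least $(1-\theta)^z(1+1/e^2-O(\theta))tN$.

Both lower bounds are below $2tN$, so they hold for all solutions with the permitted number of centers. For small $\theta$, Lemma~\ref{lem:complete} shows that an algorithm with one of the stated ratios would distinguish the two cases of Fact~\ref{fact:feige}. Lemma~\ref{lem:complete} uses distinct locations of $F$, while Lemma~\ref{lem:sound} allows arbitrary centers, so the argument covers all three variants.
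\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Capacitated clustering.}
The closest work is~\cite{CMD26}. It splits the clients into blocks, moves each block as a whole, and finds the moves by a dynamic program over a hierarchical decomposition. Its ratio $3^z$ as $\eps\to0$ is the price of routing clients through the representatives of their blocks. We take from that paper Facts~\ref{fact:start}--\ref{fact:candidates} and the shape of the network, and we follow its idea of spending extra centers on the places where a decomposition fails. Earlier, Arora, Raghavan and Rao~\cite{ARR98} gave a quasi-polynomial-time scheme for $k$-median in the plane that slightly exceeds the capacities. In general metrics, the best known ratio for capacitated $k$-median with $k$ centers is $O(\log k)$~\cite{ABMMW19}.

\paragraph{Local search.}
Separator arguments show that local search is an approximation scheme for uncapacitated clustering in low dimension, with $(1+\eps)k$ centers~\cite{CAM15,BV16} and with $k$ centers~\cite{CKM19,FRS19}. Our swaps follow this pattern once the long strands have been cut. Decomposing the difference of two flows into paths is the standard tool for analyzing local search in capacitated facility location~\cite{KPR00,PTW01}. Searching with a modified objective is known as non-oblivious local search~\cite{KMSV98}, and logarithmic rewards with a fixed total value at marginal prices go back to Eisenberg and Gale~\cite{EG59}.

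\paragraph{Adaptive resolution.}
Measuring geometric errors against the distance to a set of centers, as Lemma~\ref{lem:network} does, is familiar from the uncapacitated schemes of~\cite{KR07,CFS21}.

\section{Conclusion and Open Questions}\label{sec:open}

In low dimension, $(1+\eps)k$ centers give an approximation scheme for every exponent and every type of capacities. For $z>1$, neither $k$ nor $k+k^{1-\tau}$ centers do, unless $\mathrm P=\mathrm{NP}$. Three questions remain.
\begin{enumerate}
\item \emph{$k$-median with $k$ centers.} Is there a polynomial-time scheme in $\R^3$, or in doubling metrics? Our algorithm needs extra centers for the kept centers in Lemma~\ref{lem:reserve}, and our wires are not cheap when $z=1$.
\item \emph{$k$-means in the plane.} Our reduction needs a third dimension to keep the wires apart. Is there a scheme with $k$ centers in $\R^2$?
\item \emph{Running time.} Can the degree of the polynomial be made independent of $\eps$ and $\delta$?
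\end{enumerate}

\begin{thebibliography}{ABMMW19}
\small
\bibitem[ABMMW19]{ABMMW19} M.~Adamczyk, J.~Byrka, J.~Marcinkowski, S.~M.~Meesum and M.~W{\l}odarczyk. Constant-factor FPT approximation for capacitated $k$-median. ESA 2019.
\bibitem[ARR98]{ARR98} S.~Arora, P.~Raghavan and S.~Rao. Approximation schemes for Euclidean $k$-medians and related problems. STOC 1998.
\bibitem[BNSWW10]{BNSWW10} M.~de~Berg, F.~van~Nijnatten, R.~Sitters, G.~J.~Woeginger and A.~Wolff. The traveling salesman problem under squared Euclidean distances. STACS 2010.
\bibitem[BV16]{BV16} S.~Bandyapadhyay and K.~Varadarajan. On variants of $k$-means clustering. SoCG 2016.
\bibitem[CA20]{CA20} V.~Cohen-Addad. Approximation schemes for capacitated clustering in doubling metrics. SODA 2020; arXiv:1812.07721.
\bibitem[CAM15]{CAM15} V.~Cohen-Addad and C.~Mathieu. Effectiveness of local search for geometric optimization. SoCG 2015.
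\bibitem[CFS21]{CFS21} V.~Cohen-Addad, A.~E.~Feldmann and D.~Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. \emph{J.~ACM}, 2021.
\bibitem[CKM19]{CKM19} V.~Cohen-Addad, P.~N.~Klein and C.~Mathieu. Local search yields approximation schemes for $k$-means and $k$-median in Euclidean and minor-free metrics. \emph{SIAM J.~Comput.}, 2019.
\bibitem[CMD26]{CMD26} K.~Cheng, G.~Mo and H.~Ding. Constant-factor approximation for capacitated clustering in low dimension with $(1+\eps)k$ centers. arXiv:2610.40625, 2026.
\bibitem[DL26]{DL26} H.~Dai and S.~Li. Simpler algorithms for capacitated $k$-median with $(1+\eps)$-violations using new inequalities. arXiv:2610.23348, 2026.
\bibitem[EG59]{EG59} E.~Eisenberg and D.~Gale. Consensus of subjective probabilities: the pari-mutuel method. \emph{Ann.\ Math.\ Statist.}, 1959.
\bibitem[Fei98]{Fei98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J.~ACM}, 1998.
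\bibitem[Fre87]{Fre87} G.~N.~Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J.~Comput.}, 1987.
\bibitem[FRS19]{FRS19} Z.~Friggstad, M.~Rezapour and M.~R.~Salavatipour. Local search yields a PTAS for $k$-means in doubling metrics. \emph{SIAM J.~Comput.}, 2019.
\bibitem[GK99]{GK99} S.~Guha and S.~Khuller. Greedy strikes back: improved facility location algorithms. \emph{J.~Algorithms}, 1999.
\bibitem[GKL03]{GKL03} A.~Gupta, R.~Krauthgamer and J.~R.~Lee. Bounded geometries, fractals, and low-distortion embeddings. FOCS 2003.
\bibitem[GT08]{GT08} A.~Gupta and K.~Tangwongsan. Simpler analyses of local search algorithms for facility location. arXiv:0809.2554, 2008.
\bibitem[HM06]{HM06} S.~Har-Peled and M.~Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM J.~Comput.}, 2006.
\bibitem[KMSV98]{KMSV98} S.~Khanna, R.~Motwani, M.~Sudan and U.~Vazirani. On syntactic versus computational views of approximability. \emph{SIAM J.~Comput.}, 1998.
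\bibitem[KPR00]{KPR00} M.~R.~Korupolu, C.~G.~Plaxton and R.~Rajaraman. Analysis of a local search heuristic for facility location problems. \emph{J.~Algorithms}, 2000.
\bibitem[KR07]{KR07} S.~G.~Kolliopoulos and S.~Rao. A nearly linear-time approximation scheme for the Euclidean $k$-median problem. \emph{SIAM J.~Comput.}, 2007.
\bibitem[Li16]{Li16} S.~Li. Approximating capacitated $k$-median with $(1+\eps)k$ open facilities. SODA 2016.
\bibitem[MTTV97]{MTTV97} G.~L.~Miller, S.-H.~Teng, W.~Thurston and S.~A.~Vavasis. Separators for sphere-packings and nearest neighbor graphs. \emph{J.~ACM}, 1997.
\bibitem[PTW01]{PTW01} M.~P\'al, \'E.~Tardos and T.~Wexler. Facility location with nonuniform hard capacities. FOCS 2001.
\end{thebibliography}

\end{document}
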